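# Rigid lattices without mutation: a short proof of the Geiß–Leclerc–Schröer theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geiß, Leclerc and Schröer showed that the rigid locally free modules over their algebra $H(C,D,\Omega)$ correspond to the rigid modules over a hereditary algebra, through an order that has both algebras as fibres. They deduced parametrizations by real Schur roots. We give a short proof of both results over an arbitrary field. The rigid lattice in an exceptional module is constructed directly, by minimizing the dimension of an Ext group. The construction also yields its endomorphism ring and the associated brick.

## 1. Introduction

### 1.1 The algebras

Let $F$ be a field. Let $C=(c_{ij})$ be an $n\times n$ generalized Cartan matrix with symmetrizer $D=\operatorname{diag}(c_i)$ and acyclic orientation $\Omega$. Number the vertices so that $\Omega=\{(i,j): i<j,\ c_{ij}<0\}$. For $c_{ij}<0$ put $g_{ij}=\gcd(|c_{ij}|,|c_{ji}|)$ and $f_{ij}=|c_{ij}|/g_{ij}$.

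Put $R=F[[t]]$, $K=F((t))$ and $\varepsilon_i=t^{1/c_i}\in F[[t^{1/c}]]$, where $c=\operatorname{lcm}(c_1,\dots,c_n)$. Define
$$\Lambda_0=\prod_i F[[\varepsilon_i]],\qquad \Lambda_1=\bigoplus_{(i,j)\in\Omega}F[[\varepsilon_i,\varepsilon_j]]^{g_{ij}},\qquad \Lambda=T_{\Lambda_0}(\Lambda_1).$$
The bimodule $F[[\varepsilon_i,\varepsilon_j]]\cong F[[x,y]]/(x^{f_{ji}}-y^{f_{ij}})$ is free of rank $f_{ij}$ over $F[[\varepsilon_i]]$ and free of rank $f_{ji}$ over $F[[\varepsilon_j]]$. So the tensor algebra $\Lambda$ is free of finite rank over $R$. It is the algebra $\widehat H$ of [GLS]. Tensor algebras commute with base change, so its two fibres are:

- $H=\Lambda/t\Lambda$, the algebra $H_F(C,D,\Omega)$;
- $A=K\otimes_R\Lambda$, the finite-dimensional hereditary $K$-algebra $\widetilde H$ of [GLS].

All modules are finitely generated left modules. Let $e_1,\dots,e_n$ be the primitive idempotents of $\Lambda_0$. A module $X$ over $\Gamma\in\{\Lambda,H,A\}$ is *locally free* if each $e_iX$ is free over the local ring $e_i\Gamma e_i$. The ranks form the *rank vector* $\operatorname{rk}X$. A $\Lambda$-module is locally free exactly when it is $R$-free, and we then call it a *lattice*. We write $\overline X=X/tX$ and $KX=K\otimes_RX$. For a lattice $X$, the modules $X$, $\overline X$ and $KX$ have the same rank vector.

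A module $X$ is *rigid* if $\operatorname{Ext}^1(X,X)=0$. It is a *brick* if $\operatorname{End}X$ is a division ring. A brick is *left finite* if the torsion class it generates is functorially finite. An indecomposable rigid $A$-module is called *exceptional*.

A *partial tilting* module is a rigid module $T$ of projective dimension at most one. It is *tilting* if there is an exact sequence $0\to\Gamma\to T'\to T''\to0$ with $T',T''\in\operatorname{add}T$. Write $|T|$ for the number of non-isomorphic indecomposable summands. A *support tilting pair* $(T,P)$ consists of a basic partial tilting module and a basic projective module with $\operatorname{Hom}(P,T)=0$ and $|T|+|P|=n$. These pairs are the vertices of the *exchange graph*, and two pairs are adjacent if they differ in exactly one indecomposable summand.

The Weyl group $W(C)$ acts on $\mathbb Z^n$ by $s_i\alpha_j=\alpha_j-c_{ij}\alpha_i$ and preserves $q(\beta)=\frac12\beta^TDC\beta$. A real root $\beta=w\alpha_i$ has reflection $s_\beta=ws_iw^{-1}$. The set $\Delta_{\rm rS}(C,\Omega)$ of *real Schur roots* consists of the positive real roots with $s_\beta\le s_1\cdots s_n$ in the absolute order.

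### 1.2 The theorems

We prove both main theorems of [GLS], numbered 1.1 and 1.2 there.

**Theorem A.** *The maps $X\mapsto\overline X$ and $X\mapsto KX$ give bijections on isomorphism classes*
$$\{\text{rigid locally free }H\text{-modules}\}\longleftarrow\{\text{rigid lattices}\}\longrightarrow\{\text{rigid }A\text{-modules}\}.$$
*These bijections and their inverses preserve indecomposability and tilting modules. They induce isomorphisms between the exchange graphs of $H$, $\Lambda$ and $A$.*

**Theorem B.**

(a) *The rank vector gives a bijection from the isomorphism classes of indecomposable rigid locally free $H$-modules to $\Delta_{\rm rS}(C,\Omega)$.*

(b) *For such a module $M$ there is an $i$ with $q(\operatorname{rk}M)=c_i$ and $\operatorname{End}_HM\cong F[\varepsilon]/(\varepsilon^{c_i})$. Moreover $M$ is free over $\operatorname{End}_HM$.*

(c) *The dimension vector gives a bijection from the isomorphism classes of left finite bricks of $H$ to $\Delta_{\rm rS}(C^T,\Omega)$.*

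### 1.3 Previous work and what is new

For path algebras, rigid lattices were classified by Crawley-Boevey [CB2, CB3]; see also Iyama and Kimura [IK]. The reduction bijection is the easier half of Theorem A, and it has general silting versions due to Kimura [Ki] and Eisele [E]. The only proof of the full theorems known to me is the one in [GLS], which is also the source quoted in recent work such as [HP].

That proof has three substantial steps. We replace each of them.

| Step | Proof in [GLS] | Proof here |
|---|---|---|
| Uniqueness of rigid lattices | Open orbits in module varieties, then Noether–Deuring descent | A dimension count and Nakayama's lemma (§3) |
| Existence of rigid lattices | Regularity of the $\tau$-tilting exchange graph [AIR] and connectedness of the hereditary one [Hu] | Two minimizations of $\dim\operatorname{Ext}^1$ (§4, Steps 1–3) |
| Endomorphism rings | Global dimension under tilting over Noetherian rings, the Auslander–Buchsbaum–Serre theorem, Cohen's structure theorem | One exact sequence splits (§4, Step 4) |

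We use no result of [GLS]. In particular, we do not use the assertion there that localization preserves indecomposability of all lattices, which fails in general, as Fei [F] points out. For rigid lattices it follows from the bijection. We also obtain that every rigid $\Lambda$-module is a lattice, which gives a quick proof of Demonet's lemma [GLS, Lemma 6.2].

The choice of an extremal lattice is in the spirit of Langton's semistable reduction [L]. The Ext arguments in Lemmas 2 and 3 are modelled on Mukai's lemma for sheaves on surfaces, as used in [KO]. Universal extensions are taken from Bongartz [B], and filtrations by a brick from Ringel [R1].

### 1.4 Quoted results

Besides elementary homological algebra and the Krull–Schmidt theorem for finite algebras over $R$, Theorem A uses three textbook facts.

**(T1)** The endomorphism ring of an exceptional $A$-module is a division algebra [HR, §4].

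**(T2)** A finite-dimensional division $K$-algebra $L$ has a unique maximal $R$-order $\mathcal O$, consisting of the elements integral over $R$. It is local, with radical $\pi\mathcal O=\mathcal O\pi$ for some $\pi$. The nonzero finitely generated left $\mathcal O$-submodules of $L$ are the $\mathcal O\pi^h$, $h\in\mathbb Z$ [Re, §§12–13].

**(T3)** Over a finite-dimensional algebra with $n$ simple modules, a partial tilting module $T$ has $|T|\le n$, with equality exactly when $T$ is tilting [B].

Theorem B needs two more results, which [GLS] quotes for the same purpose. They enter only in §6.

**(Q1)** The rank vector gives a bijection from the isomorphism classes of exceptional $A$-modules to $\Delta_{\rm rS}(C,\Omega)$. The endomorphism $K$-algebra of an exceptional module is isomorphic to that of a simple module, that is, to some $F((\varepsilon_i))$. See [CB1], [R2] and [HK, Corollary 4.8]. (A Coxeter element and its inverse lie above the same reflections, so the ordering convention is irrelevant.)

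**(Q2)** Over a finite-dimensional algebra, a module $M$ with minimal projective presentation $f\colon P_1\to P_0$ is $\tau$-rigid exactly when $\operatorname{Hom}(f,M)$ is surjective [AIR, Proposition 2.4]. The map $M\mapsto M/\operatorname{rad}(\operatorname{End}M)M$ is a bijection from indecomposable $\tau$-rigid modules to left finite bricks, up to isomorphism [DIJ, Theorem 4.1].

## 2. The standard resolution and reduction

Unadorned Hom, Ext and End are over $\Lambda$, and $\dim$ means $\dim_F$.

Since $\Lambda$ is a tensor algebra, every module $X$ has the standard exact sequence
$$0\to\Lambda\otimes_{\Lambda_0}\Lambda_1\otimes_{\Lambda_0}X\to\Lambda\otimes_{\Lambda_0}X\to X\to0.\tag{1}$$
If $X$ is a lattice, the first two terms are projective and depend only on $\operatorname{rk}X$. This has three consequences.

**(P1)** Lattices have projective dimension at most one. Submodules of lattices are lattices, so every module has projective dimension at most two. Thus $\operatorname{Ext}^1(X,-)$ preserves surjections when $X$ is a lattice, and $\operatorname{Ext}^2(-,Y)$ takes injections to surjections for every $Y$.

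**(P2)** For a lattice $X$ and a module $Q$ of finite length, the number
$$\chi(X,Q)=\dim\operatorname{Hom}(X,Q)-\dim\operatorname{Ext}^1(X,Q)$$
is additive on exact sequences in $Q$. It depends on $X$ only through $\operatorname{rk}X$.

**(P3)** For lattices $X$ and $Y$,
$$\operatorname{Ext}^1_H(\overline X,\overline Y)\cong\operatorname{Ext}^1(X,\overline Y)\cong\operatorname{Ext}^1(X,Y)\otimes_RF\cong\operatorname{Ext}^2(\overline X,Y).$$
By Nakayama's lemma, these groups vanish exactly when $\operatorname{Ext}^1(X,Y)=0$.

For the first isomorphism in (P3), note that (1) splits over $R$ and so reduces to a projective resolution of $\overline X$ over $H$. The other two come from (P1) and the long exact sequences for multiplication by $t$ on $Y$ and on $X$.

**Lemma 1.** *Reduction is a bijection from rigid lattices to rigid locally free $H$-modules, up to isomorphism. For a rigid lattice $X$ we have $\operatorname{End}_H\overline X=\operatorname{End}X/t\operatorname{End}X$.*

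*Proof.* A locally free $H$-module is given by a map $\Lambda_1\otimes_{\Lambda_0}\overline X\to\overline X$, where $X$ is a projective $\Lambda_0$-module. This lifts to a map $\Lambda_1\otimes_{\Lambda_0}X\to X$, because the source is projective. So the module is the reduction of a lattice. By (P3), a lattice is rigid exactly when its reduction is.

Suppose that $X,Y$ are rigid lattices with $\overline X\cong\overline Y$. Then $\operatorname{Ext}^1(X,Y)=0$ by (P3), so $\operatorname{Hom}_H(\overline X,\overline Y)=\operatorname{Hom}(X,Y)\otimes_RF$. An isomorphism therefore lifts, and the lift is invertible because $X$ and $Y$ are $R$-free. Taking $Y=X$ gives the last claim. ∎

We also recall the *universal extension*. Let $X$ be a rigid lattice and $Y$ a lattice. A set of $m$ generators of the $R$-module $\operatorname{Ext}^1(X,Y)$ defines an exact sequence of lattices
$$0\to Y\to Z\to X^m\to0,\qquad\text{with }\operatorname{Ext}^1(X,Z)=0.\tag{2}$$
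The vanishing holds because $\operatorname{Hom}(X,X^m)\to\operatorname{Ext}^1(X,Y)$ is onto and $X$ is rigid.

## 3. Uniqueness

**Lemma 2.** *Every rigid $\Lambda$-module is a lattice.*

*Proof.* First let $Q\ne0$ have finite length, and write $Q=P/P'$ with $P$ projective. The lattices $P$ and $P'$ have the same rank vector, so
$$\dim\operatorname{Hom}(P',Q)\ge\chi(P',Q)=\chi(P,Q)=\dim\operatorname{Hom}(P,Q).$$
The map $\operatorname{Hom}(P,Q)\to\operatorname{Hom}(P',Q)$ has nonzero kernel $\operatorname{End}Q$. Hence its cokernel $\operatorname{Ext}^1(Q,Q)$ is nonzero.

Now let $X$ be rigid, with $R$-torsion submodule $Q$. Since $X/Q$ is a lattice, $\operatorname{Hom}(Q,X/Q)=0=\operatorname{Ext}^2(X/Q,X)$. So $\operatorname{Ext}^1(Q,Q)$ embeds in $\operatorname{Ext}^1(Q,X)$, which is a quotient of $\operatorname{Ext}^1(X,X)=0$. Thus $Q=0$. ∎

**Lemma 3.** *Let $\mathcal T$ be a class of $\Lambda$-modules closed under quotients and extensions, and let $Y$ be a rigid lattice. If $\mathcal T$ contains a lattice $Y'$ with $KY'\cong KY$, then $Y\in\mathcal T$.*

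*Proof.* Multiplying by a power of $t$, we embed $Y'$ in $Y$ with quotient of finite length. Choose $T\in\mathcal T$ maximal with $Y'\subseteq T\subseteq Y$, and put $Q=Y/T$. By maximality, no nonzero submodule of $Q$ lies in $\mathcal T$, so $\operatorname{Hom}(T,Q)=0$.

Hence $\operatorname{Ext}^1(Q,Q)$ embeds in $\operatorname{Ext}^1(Y,Q)$, which is a quotient of $\operatorname{Ext}^1(Y,Y)=0$. So $Q$ is rigid of finite length, and $Q=0$ by Lemma 2. ∎

**Proposition 4.** *Let $X$ and $Y$ be rigid lattices.*

(i) *If $\operatorname{Ext}^1_A(KX,KY)=0$, then $\operatorname{Ext}^1(X,Y)=0$.*

(ii) *If $KX\cong KY$, then $X\cong Y$.*

*Proof.* (i) The sequence (2) splits after tensoring with $K$. Let $Y'$ be the image of $Z$ under a retraction $KZ\to KY$. Then $KY'=KY$, and $\operatorname{Ext}^1(X,Y')=0$ by (P1). Apply Lemma 3 to $\mathcal T=\{T:\operatorname{Ext}^1(X,T)=0\}$.

(ii) Let $\operatorname{Fac}X$ be the class of quotients of powers of $X$. The functor $\operatorname{Ext}^1(X,-)$ vanishes on this class, so the class is closed under extensions. Lemma 3 gives $Y\in\operatorname{Fac}X$, and likewise $X\in\operatorname{Fac}Y$.

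Hence $X=IX$, where $I$ is the ideal of $\operatorname{End}X$ spanned by the maps that factor through $Y$. If $X\neq0$, Nakayama's lemma gives $I\not\subseteq\operatorname{rad}\operatorname{End}X$. By Krull–Schmidt, $X$ and $Y$ then have a common indecomposable summand. Cancel it and use induction on the $R$-rank. ∎

## 4. Existence

A *lattice in* an $A$-module $V$ is a finitely generated $\Lambda$-submodule that spans $V$ over $K$.

**Proposition 5.** *Let $V$ be an exceptional $A$-module, and let $\mathcal O$ be the maximal order of the division algebra $L=\operatorname{End}_AV$. There is a rigid lattice $N$ in $V$ with $\operatorname{End}N=\mathcal O$.*

*Proof.* For lattices $M,N$ in $V$ we have $\operatorname{Hom}(M,N)=\{a\in L:aM\subseteq N\}$. The number
$$e(M,N)=\dim\operatorname{Ext}^1(M,N)$$
is finite, because $K\otimes_R\operatorname{Ext}^1(M,N)=\operatorname{Ext}^1_A(V,V)=0$. By (P2), the function $\theta=\chi(M,-)$ does not depend on $M$.

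For lattices $N'\subseteq N$ and $M'\subseteq M$ in $V$, the long exact sequences of $\operatorname{Hom}(M,-)$ and $\operatorname{Hom}(-,N)$ give
$$\theta(N/N')=\dim\frac{\operatorname{Hom}(M,N)}{\operatorname{Hom}(M,N')}+e(M,N')-e(M,N),\tag{3}$$
$$\dim\operatorname{Ext}^1(M/M',N)-\dim\operatorname{Ext}^2(M/M',N)=\dim\frac{\operatorname{Hom}(M',N)}{\operatorname{Hom}(M,N)}+e(M,N)-e(M',N).\tag{4}$$

Call a module *positive* if $\theta(Q)>0$ for each of its nonzero quotients $Q$ of finite length. Since $\theta$ is additive, positive modules are closed under quotients and extensions.

**Step 1. There is a positive lattice $N$ in $V$ with $\operatorname{End}N=\mathcal O$.**

Fix a lattice $M_0$ in $V$, and consider the lattices $N$ in $V$ that minimize $e(M_0,N)$. Some of them contain $M_0$, since $t^{-1}N\cong N$. Among those, choose $N$ with $\dim N/M_0$ minimal.

Let $N'\subsetneq N$ be a lattice in $V$. Then $e(M_0,N')\ge e(M_0,N)$. If $M_0\subseteq N'$, the inequality is strict. Otherwise $1$ lies in $\operatorname{Hom}(M_0,N)$ but not in $\operatorname{Hom}(M_0,N')$. In both cases (3) gives $\theta(N/N')>0$. So $N$ is positive.

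The lattice $\mathcal ON$ is a quotient of a power of $N$, so it is positive too. Replace $N$ by $\mathcal ON$. The order $\operatorname{End}N$ now contains $\mathcal O$, and hence equals it. We keep this $N$ for the rest of the proof.

**Step 2. The module $B=N/\pi N$ is a power of a brick $S$.**

The division ring $G=\mathcal O/\pi\mathcal O$ acts on $B$ by $\Lambda$-endomorphisms. Formula (3), with $M=N$ and $N'=\pi N\cong N$, gives $\theta(B)=\dim G$. We claim:
$$\text{every nonzero positive }G\text{-stable submodule }B'\subseteq B\text{ equals }B.\tag{5}$$
Indeed, $\operatorname{Hom}(N,B')$ and $\operatorname{Ext}^1(N,B')$ are vector spaces over $G$, so $\theta(B')$ is a positive multiple of $\dim G$. Thus $\theta(B/B')\le0$. Since $N$ is positive, $B/B'=0$.

For a nonzero two-sided ideal $I$ of $\operatorname{End}B$, the submodule $IB$ is nonzero and $G$-stable. It is positive, being a quotient of a power of $B$. So $IB=B$ by (5). The finite-dimensional algebra $\operatorname{End}B$ therefore has no nonzero nilpotent ideal and no nontrivial central idempotent. Hence it is a matrix algebra over a division ring, which means that $B\cong S^k$ for a brick $S$.

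Let $\mathcal W$ be the class of $\Lambda$-modules that have a finite filtration with all factors isomorphic to $S$. Its members are positive. A nonzero map from a member of $\mathcal W$ to $S$ is onto and has kernel in $\mathcal W$, because it induces an isomorphism $S\to S$ at the first filtration step on which it is nonzero. By induction on the length of the target, the kernel of any map between members of $\mathcal W$ lies in $\mathcal W$.

Call a lattice $X$ *good* if $\overline X\in\mathcal W$. The filtration by the $\pi^jN$ shows that $N$ is good. By (P3),
$$\text{a good lattice }X\text{ with }\operatorname{Ext}^1(X,S)=0\text{ is rigid}.\tag{6}$$

**Step 3. There is a good lattice $M$ in $V$ with $\operatorname{Ext}^1(M,S)=0$.**

Choose a good lattice $M$ in $V$ with $e(M,N)$ minimal. By (T2), $\operatorname{Hom}(M,N)=\mathcal O\pi^h$ for some $h$. Replacing $M$ by the isomorphic lattice $\pi^hM$, we may assume that $\operatorname{Hom}(M,N)=\mathcal O$. Then $M\subseteq N$ and $M\not\subseteq\pi N$. Let $p\colon M\to S$ be a nonzero component of the map $M\to B\cong S^k$.

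Let $g\colon M\to S$ be any nonzero map, with kernel $M'$. It factors through $\overline M\in\mathcal W$, so it is onto and $M'/tM\in\mathcal W$. Also $tM/tM'\cong S$. Hence $M'$ is good, and $e(M',N)\ge e(M,N)$.

For the inclusion $\pi N\subseteq N$, both sides of (4) equal $\dim G>0$. Since $B\cong S^k$, the left side of (4) is also positive for $M/M'\cong S$. It follows that
$$\operatorname{Hom}(M',N)\supsetneq\operatorname{Hom}(M,N)=\mathcal O.$$
By (T2), $\pi^{-1}\in\operatorname{Hom}(M',N)$, that is, $M'\subseteq\pi N$. So $p$ vanishes on $\ker g$, and $p=ug$ for some nonzero, hence invertible, $u\in\operatorname{End}S$.

This shows that $\operatorname{Hom}(M,S)$ has dimension one over the division ring $\operatorname{End}S$. Since $\theta(S)>0$, the $\operatorname{End}S$-vector space $\operatorname{Ext}^1(M,S)$ has smaller dimension, so it is zero. By (6), $M$ is rigid.

**Step 4. The lattice $N$ is rigid.**

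The image of $\mathcal OM$ in $B$ is nonzero and $G$-stable. It is positive, being a quotient of a power of $\overline M$. By (5) and Nakayama's lemma, $\mathcal OM=N$. So there is an exact sequence of lattices
$$0\to U\to M^m\to N\to0.$$
Since $M$ is rigid, it suffices to show that this sequence splits. We may assume $U\ne0$.

The lattice $U$ is good, because $\overline U$ is the kernel of $\overline M^m\to\overline N$. By (P1), $\operatorname{Ext}^1(U,S)$ is a quotient of $\operatorname{Ext}^1(M^m,S)=0$. So $U$ is rigid by (6), and $\operatorname{Ext}^2(\overline U,U)=0$ by (P3).

The brick $S$ embeds in $\overline U$, so $\operatorname{Ext}^2(S,U)=0$ by (P1). Since $\overline N\in\mathcal W$, we get $\operatorname{Ext}^2(\overline N,U)=0$. By (P3), $\operatorname{Ext}^1(N,U)=0$, and the sequence splits. ∎

## 5. Proof of Theorem A

We first derive Demonet's lemma from Lemma 2.

**Lemma 6.** *For an $H$-module $M$ with minimal projective presentation $f\colon P_1\to P_0$, the following are equivalent:*

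(i) *$M$ is rigid and locally free;*

(ii) *$M$ is partial tilting;*

(iii) *$\operatorname{Hom}_H(f,M)$ is surjective.*

*Proof.* For (i)⇒(ii), lift $M$ to a lattice and reduce (1) modulo $t$. If (ii) holds, the cokernel of $\operatorname{Hom}_H(f,M)$ is $\operatorname{Ext}^1_H(M,M)=0$, which gives (iii).

Assume (iii). Each $P_j$ is a sum of modules $He_i$, so $f$ lifts to a map $\hat f\colon\hat P_1\to\hat P_0$ of projective $\Lambda$-modules. Its cokernel $X$ has $\overline X\cong M$. The map $\operatorname{Hom}(\hat f,X)$ reduces modulo $t$ to $\operatorname{Hom}_H(f,M)$, so it is onto by Nakayama's lemma. Hence every map $\operatorname{im}\hat f\to X$ extends to $\hat P_0$, and $X$ is rigid. Lemmas 2 and 1 give (i). ∎

**The bijections.** Lemma 1 treats reduction. Localization preserves rigidity because it commutes with Ext. It is injective on isomorphism classes of rigid lattices by Proposition 4(ii).

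For surjectivity, write a rigid $A$-module as a sum of exceptional modules $V_j$. Choose a rigid lattice $N_j$ in each $V_j$ by Proposition 5. Then $\bigoplus N_j$ is rigid by Proposition 4(i).

Both bijections respect direct sums, and all three classes are closed under summands. So the bijections and their inverses preserve indecomposability, basic modules and the number $|T|$.

**Tilting modules.** The three classes are exactly the partial tilting modules. This holds for $H$ by Lemma 6, for $\Lambda$ by Lemma 2 and (P1), and for $A$ because $A$ is hereditary. By (T3), it remains to show that a rigid lattice $T$ is tilting exactly when $|T|=n$.

If $T$ is tilting, so is $KT$, and hence $|T|=n$. Conversely, let $|T|=n$, and form the universal extension $0\to\Lambda\to Z\to T^m\to0$. The functor $\operatorname{Ext}^1(-,T\oplus Z)$ vanishes on $T$ and on $\Lambda$, and hence on $Z$. So $T\oplus Z$ is rigid, and $|T\oplus Z|=|KT\oplus KZ|\le n$. Thus $Z\in\operatorname{add}T$, and $T$ is tilting.

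**Exchange graphs.** The indecomposable projectives $He_i$, $\Lambda e_i$ and $Ae_i$ correspond to each other. Over each algebra $\Gamma$, the condition $\operatorname{Hom}(\Gamma e_i,T)=0$ says that the $i$-th entry of $\operatorname{rk}T$ is zero. So support tilting pairs correspond summand by summand, and the exchange graphs are isomorphic. ∎

## 6. Proof of Theorem B

**(a)** The bijections of Theorem A preserve rank vectors, so (a) follows from (Q1).

**(b)** Let $M$ be indecomposable, rigid and locally free, with rank vector $\beta=(\beta_j)$. Let $V$ be the corresponding exceptional module. By Theorem A, $M\cong\overline N$ for the lattice $N$ of Proposition 5.

By (Q1), $L\cong F((\varepsilon_i))$ as a $K$-algebra for some $i$. Hence $\mathcal O\cong F[[\varepsilon_i]]$, and Lemma 1 gives
$$\operatorname{End}_HM\cong\mathcal O/t\mathcal O\cong F[\varepsilon]/(\varepsilon^{c_i}).$$
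Applying $\operatorname{Hom}(-,V)$ to the resolution (1) of $N$ gives
$$c_i=\dim_KL=\sum_jc_j\beta_j^2-\sum_{(j,l)\in\Omega}c_j|c_{jl}|\beta_j\beta_l=q(\beta).$$
Each $e_jN$ is finitely generated and torsion-free over the discrete valuation ring $\mathcal O$, so it is free. Therefore $M$ is free over $\mathcal O/t\mathcal O$.

**(c)** By Lemma 6 and (Q2), the left finite bricks are the modules
$$M/\operatorname{rad}(\operatorname{End}_HM)M=N/\pi N,$$
one for each $\beta\in\Delta_{\rm rS}(C,\Omega)$. Comparing $R$-ranks shows that $e_jN$ has $\mathcal O$-rank $c_j\beta_j/q(\beta)$. Since $\mathcal O/\pi\mathcal O=F$, the brick $N/\pi N$ has dimension vector
$$\beta^\vee=D\beta/q(\beta).$$

Because $DC$ is symmetric, $Ds_iD^{-1}$ is the $i$-th simple reflection for $C^T$. So conjugation by $D$ is an isomorphism $W(C)\to W(C^T)$ that preserves the simple reflections, and hence the Coxeter element and the absolute order. For $\beta=w\alpha_i$ we have $q(\beta)=c_i$, so
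$$\beta^\vee=(DwD^{-1})\alpha_i,\qquad s_{\beta^\vee}=Ds_\beta D^{-1}.$$
Positive real roots correspond bijectively to reflections. Therefore $\beta\mapsto\beta^\vee$ is a bijection $\Delta_{\rm rS}(C,\Omega)\to\Delta_{\rm rS}(C^T,\Omega)$, which proves (c). ∎
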